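# A least-squares proof of the optimality of cross-over designs under full interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey and Druilhet showed that, when direct and carry-over effects interact freely, universally optimal approximate designs for total effects are obtained from a maximin problem in five variables. We give a short proof based on one orthogonal decomposition. The decomposition removes the period effects and the interactions together, and shows that three variables suffice. As an application, we solve the problem by hand for three and four periods and any number of treatments. The four-period case settles a conjecture of Bailey and Druilhet.

## 1. Introduction

In a cross-over experiment, the response to a treatment $u$ may depend on the treatment $v$ given just before it. Write $\xi_{uv}$ for the resulting effect. The additive model takes $\xi_{uv}=\tau_u+\lambda_v$. Afsarinejad and Hedayat (2002) give separate parameters to the case $u=v$, and Sen and Mukerjee (1987) leave $\xi_{uv}$ unrestricted. If one treatment is eventually to be used on its own, the quantities to compare are the total effects $\xi_{uu}$ [Bailey and Druilhet (2004)].

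Kushner (1997) and Kunert and Martin (2000) reduce the search for optimal designs to a maximin problem for quadratics attached to classes of treatment sequences. Druilhet and Tinsson (2009) adapt the method to total effects. Zheng (2015) and Kong, Zhang and Zheng (2022) develop it for additive interference models, whose nuisance effects are indexed by single treatments.

For the unrestricted model, the reduction is the main result of Bailey and Druilhet (2014, Proposition 11), and theirs is the only earlier proof we know. They express the information matrix as a minimum in the Loewner ordering and follow this minimum under relabelling of the treatments. They then symmetrise the design, average the minimising matrices, and expand an invariant minimiser over seven orbits. A further argument deals with period effects.

This paper replaces those steps by an ordinary regression. Given a contrast $x$, we regress $\xi_{u0}$ on $x_u$, and $\xi_{uv}$ on $x_u$ and $x_v$. Within every class of sequences, the fitted part is orthogonal both to the residual and to the period effects. Pythagoras' theorem then yields the information matrix of every symmetric design.

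The trace bound and the use of classes come from Kushner's method, and the final step is due to Kiefer (1975). Comparing a fine model with a coarser one by orthogonality is the strategy of Kunert (1983). The regression is akin to the linear term of Hoeffding's decomposition for sampling without replacement [Bloznelis and Götze (2001)]. Our contribution is its use here, in Lemma 1. The whole proof of the main theorem consists of Lemma 1, Proposition 2, Lemma 4 and the few lines following Theorem 5.

## 2. The designs and the model

There are $n$ subjects, $k\ge2$ periods and $t\ge2$ treatments. Each subject receives a sequence $s=(s_1,\dots,s_k)$ of treatments from $\{1,\dots,t\}$, and we put $s_0=0$. If subject $i$ receives $s$, the response in period $j$ is

$$
y_{ij}=\alpha_j+\beta_i+\xi_{s_js_{j-1}}+\varepsilon_{ij}. \tag{1}
$$

The errors are uncorrelated, with mean zero and constant variance. The vector $\xi$ has entries $\xi_{uv}$ for $1\le u\le t$ and $0\le v\le t$. The parameter of interest is its diagonal, $\phi=(\xi_{11},\dots,\xi_{tt})'$. We consider (1) both with and without the period effects $\alpha=(\alpha_1,\dots,\alpha_k)'$.

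An *approximate design* $d$ is a probability distribution $\pi_d$ on the sequences. Exact designs are those for which every $n\pi_d(s)$ is an integer. A *class* $\ell$ consists of all sequences obtained from a given one by relabelling the treatments. The *class proportions* of $d$ are $\pi_\ell=\sum_{s\in\ell}\pi_d(s)$. The design is *symmetric* if $\pi_d$ is constant on each class.

Let $X_s$ be the matrix defined by $(X_s\xi)_j=\xi_{s_js_{j-1}}$. Write $\mathbf 1$ for a vector of ones, $Q_m=I_m-m^{-1}\mathbf 1\mathbf 1'$, and $\|\cdot\|^2$ for the sum of squared entries of a vector or matrix. A *contrast* is a vector $x\in\mathbb R^t$ with $\mathbf 1'x=0$.

## 3. Information matrices for total effects

### 3.1. Information as a sum of squares

Let $\widetilde C_d$ and $C_d$ be the information matrices for $\phi$ with and without period effects. Once subjects are eliminated, the information for $(\xi,\alpha)$ is the quadratic form $n\sum_s\pi_d(s)\|Q_k(X_s\xi+\alpha)\|^2$. The information for $\phi$ is the corresponding Schur complement, so completing the square gives

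$$
x'\widetilde C_dx=n\min_{\alpha,\ \xi:\ \phi=x}\ \sum_s\pi_d(s)\,\|Q_k(X_s\xi+\alpha)\|^2
\qquad(x\in\mathbb R^t). \tag{2}
$$

The same formula with $\alpha=0$ gives $x'C_dx$. A minimiser can be taken linear in $x$, so these are also the Loewner minima used by Bailey and Druilhet (2014).

Clearly $0\le\widetilde C_d\le C_d$. Taking $\xi=\mathbf 1$ and $\alpha=0$ shows that both matrices annihilate $\mathbf 1$. They are therefore determined by their values on contrasts.

### 3.2. A submodel with three coefficients

For $\theta=(a,b,c)\in\mathbb R^3$, define the $t(t+1)\times t$ matrix $M_\theta$ by

$$
(M_\theta x)_{uu}=x_u,\qquad (M_\theta x)_{u0}=ax_u,\qquad (M_\theta x)_{uv}=bx_u+cx_v\quad(v\ne0,u).
$$

Fix an orthonormal basis $x^{(1)},\dots,x^{(t-1)}$ of the contrasts, and put

$$
g_s(\theta)=\|Q_kX_sM_\theta Q_t\|^2=\sum_{r=1}^{t-1}\|Q_kX_sM_\theta x^{(r)}\|^2. \tag{3}
$$

Relabelling $s$ only permutes the columns of $X_sM_\theta$. Thus $g_s$ depends only on the class $\ell$ of $s$, and we write it $g_\ell$. For class proportions $\pi$, let

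$$
m(\pi)=\min_\theta\sum_\ell\pi_\ell\,g_\ell(\theta).
$$

This is a linear least-squares problem, so the minimum is attained.

### 3.3. Symmetric designs

Let $E_\ell$ denote expectation when $s$ is uniform on the class $\ell$. The class fixes which periods share a treatment, and the distinct treatments are then drawn at random without replacement.

**Lemma 1.** *Let $x$ be a contrast.*

(i) *For every $\xi$ with diagonal $x$, there is a $\theta$ such that, for all $\ell$ and $\alpha$,*

$$
E_\ell\|Q_k(X_s\xi+\alpha)\|^2\ \ge\ E_\ell\|Q_kX_sM_\theta x\|^2 .
$$

(ii) *For all $\ell$ and $\theta$, we have $E_\ell\|Q_kX_sM_\theta x\|^2=g_\ell(\theta)\|x\|^2/(t-1)$.*

*Proof.* (i) Choose $\theta$ to minimise the length of $\eta=\xi-M_\theta x$. Then $\eta_{uu}=0$, and the normal equations are

$$
\sum_ux_u\eta_{u0}=0,\qquad \sum_{u\ne v}x_u\eta_{uv}=0,\qquad \sum_{u\ne v}x_v\eta_{uv}=0, \tag{4}
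$$

where $u$ and $v$ run from $1$ to $t$. We claim that, for all periods $i$ and $j$,

$$
E_\ell\bigl[x_{s_i}(\eta_{s_js_{j-1}}+\alpha_j)\bigr]=0. \tag{5}
$$

The term in $\alpha_j$ vanishes because $E_\ell\, x_{s_i}=0$. If $s_j=s_{j-1}$ in the class, the term in $\eta$ is identically zero.

If $j=1$, then $s_1$ is uniform. Since $x$ sums to zero, the conditional mean of $x_{s_i}$ given $s_1=u$ is $x_u$ or $-x_u/(t-1)$.

In the remaining case, $(s_j,s_{j-1})$ is uniform on the ordered pairs $(u,v)$ of distinct treatments. Given this pair, the conditional mean of $x_{s_i}$ is

$$
x_u,\qquad x_v\qquad\text{or}\qquad-\frac{x_u+x_v}{t-2},
$$

the last occurring only when $t\ge3$. In both cases, which formula applies depends only on $\ell$, $i$ and $j$. So (5) follows from (4).

Each entry of $Q_kX_sM_\theta x$ is a linear combination of $x_{s_1},\dots,x_{s_k}$ whose coefficients are constant on the class. By (5), the cross term vanishes in the expansion

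$$
E_\ell\|Q_k(X_s\xi+\alpha)\|^2=E_\ell\|Q_kX_sM_\theta x\|^2+E_\ell\|Q_k(X_s\eta+\alpha)\|^2 .
$$

(ii) Each moment $E_\ell[x_{s_i}x_{s_j}]$ is $\|x\|^2/t$ or $-\|x\|^2/\{t(t-1)\}$. Hence the left side is $\|x\|^2$ times a number independent of $x$. Summing over the basis in (3) shows that this number is $g_\ell(\theta)/(t-1)$. ∎

**Proposition 2.** *A design $d$ with class proportions $\pi$ satisfies*

$$
\operatorname{tr}\widetilde C_d\le\operatorname{tr}C_d\le n\,m(\pi).
$$

*If $d$ is symmetric, then*

$$
\widetilde C_d=C_d=\frac{n\,m(\pi)}{t-1}\,Q_t .
$$

*Proof.* Let $\theta$ attain $m(\pi)$. The choice $\xi=M_\theta x$, $\alpha=0$ in (2) gives

$$
x'\widetilde C_dx\le x'C_dx\le n\sum_s\pi_d(s)\|Q_kX_sM_\theta x\|^2. \tag{6}
$$

Summing over the basis in (3) proves the trace bound.

For symmetric $d$, averaging over $\pi_d$ is the same as applying $\sum_\ell\pi_\ell E_\ell$. Let $x$ be a contrast. By Lemma 1(ii), the right side of (6) is $n\,m(\pi)\|x\|^2/(t-1)$. By both parts of the lemma, no choice of $(\xi,\alpha)$ in (2) gives less. So equality holds throughout (6). ∎

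### 3.4. The model with period effects

Proposition 2 already covers period effects for symmetric designs, which is all that Theorem 5 needs. Bailey and Druilhet (2014, Proposition 8) also prove $\widetilde C_d=C_d$ for designs that have a transitive symmetry group and are strongly balanced on the periods. We recover this without the second hypothesis.

**Proposition 3.** *If $\pi_d$ is invariant under a transitive group $G$ of permutations of the treatments, then $\widetilde C_d=C_d$.*

*Proof.* Let $\xi$ have a contrast $x$ as its diagonal. Put $\bar\xi_{uv}=|G|^{-1}\sum_{\sigma\in G}\xi_{\sigma(u)\sigma(v)}$, with $\sigma(0)=0$. By transitivity, $\bar\xi$ has zero diagonal, so $\xi-\bar\xi$ has diagonal $x$. Under $\pi_d$, the vector $Q_kX_s(\xi-\bar\xi)$ equals $Q_k(X_s\xi+\alpha)$ minus its conditional mean given the $G$-orbit of $s$. This centring cannot increase the mean square, so (2) gives $x'C_dx\le x'\widetilde C_dx$. ∎

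## 4. Universally optimal approximate designs

Following Kiefer (1975), a *criterion* is a function $\psi$, with values in $[-\infty,\infty)$, on the nonnegative definite $t\times t$ matrices with zero row sums. It must be concave and invariant under simultaneous permutation of rows and columns, and $\psi(\lambda C)$ must be nondecreasing in $\lambda\ge0$. A design is *universally optimal* if its information matrix maximises every criterion.

### 4.1. Condition for optimal designs

Bailey and Druilhet state their condition in five variables $\gamma=(\gamma_2,\dots,\gamma_6)$. Their $t(t+1)\times t$ matrix $L_\gamma$ has the following rows:

- row $uu$ has $1$ in column $u$ and $0$ elsewhere;
- row $uv$, for $v\ne0,u$, has $\gamma_2$ in column $u$, $\gamma_3$ in column $v$ and $\gamma_4$ elsewhere;
- row $u0$ has $\gamma_5$ in column $u$ and $\gamma_6$ elsewhere.

Their quadratics are $h_\ell(\gamma)=\|Q_kX_sL_\gamma\|^2$ for $s\in\ell$. As with $g_\ell$, the choice of $s$ is immaterial.

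**Lemma 4.** *For all class proportions $\pi$, we have $\min_\gamma\sum_\ell\pi_\ell h_\ell(\gamma)=m(\pi)$.*

*Proof.* Put $\theta=(\gamma_5-\gamma_6,\ \gamma_2-\gamma_4,\ \gamma_3-\gamma_4)$. Every row of $L_\gamma-M_\theta$ is constant, so $L_\gamma Q_t=M_\theta Q_t$. Therefore

$$
h_\ell(\gamma)=g_\ell(\theta)+t^{-1}\|Q_kX_sL_\gamma\mathbf 1\|^2 .
$$

For any given $\theta$, the choice $\gamma_4=(1-b-c)/t$, $\gamma_6=(1-a)/t$ makes $L_\gamma\mathbf 1=\mathbf 1$. The last term then vanishes for every class. ∎

**Theorem 5** [Bailey and Druilhet (2014)]. *Let $d^*$ be a symmetric design whose class proportions attain*

$$
h^*=\max_\pi\ \min_\gamma\ \sum_\ell\pi_\ell\,h_\ell(\gamma). \tag{7}
$$

*Then $d^*$ is universally optimal for $\phi$ among all approximate designs, with or without period effects. In both models its information matrix is $nh^*Q_t/(t-1)$.*

*Proof.* By Lemma 4, $h^*=\max_\pi m(\pi)$. Proposition 2 gives the information matrix of $d^*$. It also shows that the information matrix $C$ of any design, in either model, has trace at most $nh^*$.

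The average of $PCP'$ over all permutation matrices $P$ has constant diagonal, constant off-diagonal entries and zero row sums. It therefore equals $(\operatorname{tr}C)Q_t/(t-1)$. For every criterion $\psi$, it follows that

$$
\psi(C)\le\psi\Bigl(\frac{\operatorname{tr}C}{t-1}Q_t\Bigr)\le\psi\Bigl(\frac{nh^*}{t-1}Q_t\Bigr). \qquad∎
$$

Conversely, the trace is itself a criterion, so Proposition 2 shows that the class proportions of any universally optimal design attain (7).

### 4.2. Determination of optimal proportions

Kushner's saddle-point condition can now be applied in three variables.

**Proposition 6.** *There exist $\theta^*$ and $\pi^*$ such that*

(a) *the gradient of $\sum_\ell\pi_\ell^*g_\ell$ vanishes at $\theta^*$;*

(b) *$\pi^*$ is supported on the classes that maximise $g_\ell(\theta^*)$.*

*For any such pair, $\pi^*$ attains (7) and $h^*=\max_\ell g_\ell(\theta^*)$. Every solution of (7) is supported on the classes in* (b).

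*Proof.* Given (a) and (b), convexity yields, for every $\pi$,

$$
m(\pi)\le\sum_\ell\pi_\ell g_\ell(\theta^*)\le\max_\ell g_\ell(\theta^*)=m(\pi^*).
$$

This proves everything except existence.

Each $g_\ell$ is the squared length of an affine function of $\theta$. Hence $\max_\ell g_\ell$ tends to infinity modulo the directions in which all the $g_\ell$ are constant, and so it has a minimiser $\theta^*$. At $\theta^*$, zero lies in the convex hull of the gradients of the largest $g_\ell$, since otherwise some direction would decrease them all. The weights of this convex combination give $\pi^*$. ∎

The same proof applies to the $h_\ell$, and justifies the four-step procedure in Section 4.2 of Bailey and Druilhet (2014).

## 5. Examples of optimal designs

Put $\delta=1/(t-1)$, so that $0<\delta\le1$. Let $p_1,\dots,p_t$ be the columns of $\sqrt{1+\delta}\,Q_t$. They are unit vectors with mutual inner products $-\delta$. By (3),

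$$
(1+\delta)g_s(\theta)=\sum_{j=1}^k\|z_j-\bar z\|^2 . \tag{8}
$$

Here $z_1=ap_{s_1}$, and $\bar z$ is the mean of the $z_j$. For $j\ge2$, we have $z_j=p_{s_j}$ if $s_j=s_{j-1}$, and $z_j=bp_{s_j}+cp_{s_{j-1}}$ otherwise.

The gradient of (8) with respect to $z_j$ is $2(z_j-\bar z)$. For a mixture of sequences of the form $[1\cdots1\ 2\cdots2]$, condition (a) therefore holds whenever

$$
\sum_\ell\pi_\ell\,\bar z=cp_1+bp_2\qquad\text{and}\qquad a=c-\delta b. \tag{9}
$$

To check (b), split $s$ into maximal runs of equal treatments, with lengths $r=(r_0,\dots,r_q)$. Run $i$ contributes to $\sum_jz_j$ the vector of its own treatment, with weight

$$
w_i=r_i-1+a\,1_{\{i=0\}}+b\,1_{\{i>0\}}+c\,1_{\{i<q\}} .
$$

If $a,b,c\ge0$, these weights are nonnegative. All inner products of the $p_u$ are at least $-\delta$, so (8) is at most

$$
U(r)=a^2+k-1-q+q(b^2+c^2-2\delta bc)-\frac1k\Bigl(\sum_iw_i^2-2\delta\sum_{i<j}w_iw_j\Bigr).
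$$

Equality holds when the runs carry distinct treatments, and in particular when $q\le1$.

### 5.1. Three periods

Bailey and Druilhet tabulate this case for $t\le16$. The following formulas agree with their table.

**Proposition 7.** *For $k=3$ and every $t\ge2$, the symmetric design with proportions $(t+2)/(5t-2)$ on $[1\,1\,2]$ and $4(t-1)/(5t-2)$ on $[1\,2\,2]$ is universally optimal. Moreover, $h^*=8(t-1)/\{3(5t-2)\}$.*

*Proof.* Put $D=5+3\delta$ and $\theta^*=(1-\delta,\ 2,\ 1+\delta)/D$. The stated proportions are $(1+3\delta)/D$ and $4/D$, and they satisfy (9). The weights for the two sequences are $(1+b,b)$ and $(b,1+b)$, which gives

$$
U(2,1)=U(1,2)=\frac{8(1+\delta)}{3D}\ge\frac8{15}.
$$

For a single run, $U(3)=32(1+\delta)^2/(3D^2)$. This is at most $U(2,1)$, because $4(1+\delta)\le D$. For three runs, (8) is at most

$$
\sum_j\|z_j\|^2=\frac{(1-\delta)(11+5\delta)}{D^2}\le\frac{11}{25}<\frac8{15}.
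$$

Proposition 6 now applies, with $h^*=8/(3D)$. ∎

### 5.2. Four periods

Bailey and Druilhet (2014, Section 5.2) found $[1\,1\,2\,2]$ to be optimal for $t\le30$, and conjectured that it is optimal for all $t$.

**Proposition 8.** *For $k=4$ and every $t\ge2$, the symmetric design generated by $[1\,1\,2\,2]$ is universally optimal, and $h^*=(7t-8)/\{6(t-1)\}$. No universally optimal approximate design uses any other class.*

*Proof.* Take $\theta^*=(3-3\delta,\ 2,\ 3-\delta)/6$. For $[1\,1\,2\,2]$, we have $6w=(12-4\delta,\ 8)$. Hence (9) holds, and $U(2,2)=(1+\delta)(7-\delta)/6$. Every other class has one of the following patterns of runs.

| $r$ | $6w$ | $144\{U(2,2)-U(r)\}$ |
|---|---|---|
| $(4)$ | $21-3\delta$ | $141+90\delta-51\delta^2$ |
| $(3,1)$ | $18-4\delta,\ 2$ | $120+72\delta-48\delta^2$ |
| $(1,3)$ | $6-4\delta,\ 14$ | $24+72\delta+48\delta^2$ |
| $(2,1,1)$ | $12-4\delta,\ 5-\delta,\ 2$ | $57+66\delta+\delta^2-8\delta^3$ |
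| $(1,2,1)$ | $6-4\delta,\ 11-\delta,\ 2$ | $45+90\delta+37\delta^2-8\delta^3$ |
| $(1,1,2)$ | $6-4\delta,\ 5-\delta,\ 8$ | $9+66\delta+49\delta^2-8\delta^3$ |
| $(1,1,1,1)$ | $6-4\delta,\ 5-\delta,\ 5-\delta,\ 2$ | $66+130\delta+46\delta^2-18\delta^3$ |

Each entry in the last column is positive for $0<\delta\le1$. Thus $[1\,1\,2\,2]$ is the only class maximising $g_\ell(\theta^*)$, and $h^*=(7-\delta)/6$. The conclusions follow from Proposition 6, Theorem 5 and its converse. ∎

### 5.3. Comments

Lemma 1 uses the joint distribution of the treatments in at most three periods. In Proposition 2 and Theorem 5, symmetry can therefore be weakened. It suffices that, within each class, every three periods have the same joint distribution as under $E_\ell$. Orthogonal arrays of type I and strength three [Rao (1961)] provide such designs.

Sections 3 and 4 use only two properties of the form $\|Q_ky\|^2$: it is nonnegative, and it vanishes at $y=\mathbf 1$. They remain valid for any known positive definite within-subject covariance matrix $\Sigma$, with this form replaced by

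$$
y'\Sigma^{-1}y-\frac{(\mathbf 1'\Sigma^{-1}y)^2}{\mathbf 1'\Sigma^{-1}\mathbf 1}.
$$

For numerical solutions with five to seven periods, and for efficient designs with few subjects, we refer to Bailey and Druilhet (2014). Those computations are not repeated here.

## References

Afsarinejad, K. and Hedayat, A. S. (2002). Repeated measurements designs for a model with self and simple mixed carryover effects. *J. Statist. Plann. Inference* **106** 449–459.

Bailey, R. A. and Druilhet, P. (2004). Optimality of neighbor-balanced designs for total effects. *Ann. Statist.* **32** 1650–1661.

Bailey, R. A. and Druilhet, P. (2014). Optimal cross-over designs for full interaction models. *Ann. Statist.* **42** 2282–2300.

Bloznelis, M. and Götze, F. (2001). Orthogonal decomposition of finite population statistics and its applications to distributional asymptotics. *Ann. Statist.* **29** 899–917.

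Druilhet, P. and Tinsson, W. (2009). Optimal repeated measurement designs for a model with partial interactions. *Biometrika* **96** 677–690.

Kiefer, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.) 333–353. North-Holland, Amsterdam.

Kong, X., Zhang, X. and Zheng, W. (2022). Circular designs for total effects under interference models. arXiv:2206.00521.

Kunert, J. (1983). Optimal design and refinement of the linear model with applications to repeated measurements designs. *Ann. Statist.* **11** 247–257.

Kunert, J. and Martin, R. J. (2000). On the determination of optimal designs for an interference model. *Ann. Statist.* **28** 1728–1742.

Kushner, H. B. (1997). Optimal repeated measurements designs: The linear optimality equations. *Ann. Statist.* **25** 2328–2344.

Rao, C. R. (1961). Combinatorial arrangements analogous to orthogonal arrays. *Sankhyā Ser. A* **23** 283–286.

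Sen, M. and Mukerjee, R. (1987). Optimal repeated measurements designs under interaction. *J. Statist. Plann. Inference* **17** 81–91.

Zheng, W. (2015). Universally optimal designs for two interference models. *Ann. Statist.* **43** 501–528.
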